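# The local Gan–Gross–Prasad conjecture for unitary groups over local function fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Bessel case of the local Gan–Gross–Prasad conjecture for unitary groups over every local field of positive characteristic, including characteristic 2. The result covers all generic parameters and all odd coranks. We also establish the local Langlands correspondence needed to state it. The starting point is an idea used by Ganapathy and Lomelí: Plancherel measures are products of γ-factors and are preserved over close local fields.

## 1. Results

Let $F=\mathbb F_q((\varpi))$ have characteristic $p$, and let $E/F$ be a separable quadratic field extension. Fix a nontrivial additive character $\Psi$ of $E$ that is trivial on $F$. A hermitian space $V$ is determined by $n=\dim V$ and
$$\operatorname{sgn}V=\omega_{E/F}\big((-1)^{n(n-1)/2}\det V\big).$$

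A *parameter* for $U(V)$ is an $n$-dimensional semisimple representation $\phi$ of $W_E\times SL_2(\mathbb C)$ that is conjugate self-dual of sign $(-1)^{n-1}$ [GGP]. Its component group $S_\phi$ has an $\mathbb F_2$-basis $a_\rho$, indexed by the distinct irreducible summands $\rho$ of that sign. Put $z_\phi=\sum m_\rho a_\rho$, where $m_\rho$ is the multiplicity. Call $\phi$ *generic* if $L(s,\mathrm{Ad}\circ\phi)$ is regular at $s=1$.

An *approximation* is a sequence of $p$-adic data $(F_i,E_i,\Psi_i)$ that become arbitrarily close to $(F,E,\Psi)$; see §2. For large $i$, a parameter $\phi$ has a Deligne transfer $\phi_i$, and an irreducible representation $\pi$ has a Kazhdan transfer $\pi_i$.

**Theorem A.** There is a unique bijection
$$\{(\phi,\eta):\dim\phi=n,\ \eta\in\widehat{S_\phi}\}\longrightarrow\bigsqcup_{\dim V=n}\operatorname{Irr}U(V),\qquad(\phi,\eta)\mapsto\pi(\phi,\eta),$$
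such that $\pi(\phi,\eta)_i=\pi(\phi_i,\eta)$ for every approximation and all large $i$. Here the right side is the endoscopic correspondence in characteristic 0. The bijection satisfies (L1)–(L4) of §2, and these properties determine $\phi$ from $\pi$ without reference to characteristic 0.

Suppose now that $\dim V-\dim W=2k+1$ and $\operatorname{sgn}V=\operatorname{sgn}W$. The sign condition can always be arranged by scaling both forms. Write $V=X\oplus W\oplus Ee\oplus X^*$, with $X,X^*$ isotropic and with dual bases $v_1,\dots,v_k$ and $v_1^*,\dots,v_k^*$. Let $N$ be the unipotent radical of the stabilizer of the flag defined by the $v_j$. Put $v_{k+1}=e$ and
$$H=N\rtimes U(W),\qquad \xi(uh)=\Psi\Big(\sum_{j=1}^k\langle uv_{j+1},v_j^*\rangle\Big).$$

**Theorem B.** Let $\pi=\pi(\phi,\eta)\in\operatorname{Irr}U(V)$ and $\sigma=\pi(\phi',\eta')\in\operatorname{Irr}U(W)$ have generic parameters. Then $\operatorname{Hom}_H(\pi\otimes\sigma,\xi)$ has dimension one if
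$$\eta(a_\rho)=\varepsilon(\tfrac12,\rho\otimes\phi',\Psi),\qquad \eta'(a_{\rho'})=\varepsilon(\tfrac12,\phi\otimes\rho',\Psi)\tag{1}$$
for all basis elements of $S_\phi$ and $S_{\phi'}$. Otherwise it is zero. Exactly one relevant member of each generic Vogan packet satisfies (1).

### Previous work

In characteristic 0, Theorem B is due to Beuzart-Plessis [BP1] for tempered parameters, following Waldspurger's method for orthogonal groups. Gan and Ichino [GI] extended it to generic parameters. The proofs use local trace formulas and endoscopic character identities.

In characteristic $p$, the best results I know are these.

* **Multiplicities.** The upper bound one was proved for general linear groups by Aizenbud–Avni–Gourevitch [AAG], and for unitary and orthogonal groups with $p\ne2$ by Mezer [Mz]. These results do not determine when the multiplicity is nonzero.
* **Parameters.** Genestier–Lafforgue [GeL] attach semisimple parameters to representations of all reductive groups. Ganapathy–Varma [GV] obtain the correspondence for split classical groups, with restrictions on $p$. For unitary groups, Gan–Lomelí [GaL] construct parameters under a working hypothesis, and Lomelí [Lo] constructs base change for generic representations.
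* **Close fields.** Recent applications include [LH], [BI] and [AK]. They do not treat this branching problem.

To my knowledge, Theorems A and B are new in general rank for every $p$, and even the multiplicity bound is new for $p=2$. I do not treat the orthogonal or Fourier–Jacobi cases, or endoscopic character identities over $F$.

### Method

Following [GL], we transfer Plancherel measures and read them as products of γ-factors. This shows that the parameter of $\pi_i$ stabilizes. Two further results are needed. Proposition 7 shows that corank-one branching multiplicities of *all* irreducible representations are preserved over close fields. Proposition 8 bounds the level of a discrete series representation, up to twist, by its formal degree. This gives surjectivity in Theorem A with no restriction on $p$.

## 2. Results that we quote

An approximation consists of the following data.

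* The $F_i$ are $p$-adic fields, with uniformizers $\varpi_i$ and isomorphisms $\mathcal O_{F_i}/\varpi_i^{l_i}\cong\mathcal O_F/\varpi^{l_i}$ taking $\varpi_i$ to $\varpi$. Here $l_i\to\infty$.
* The extension $E_i/F_i$ is defined by lifting a fixed Eisenstein or unramified polynomial for $E/F$.
* The character $\Psi_i$ of $E_i/F_i$ has the same conductor as $\Psi$. For each large $m$, it agrees with $\Psi$ on $\varpi^{-m}\mathcal O_E/\varpi^m\mathcal O_E$ once $i$ is large.

Such data exist. Take $F_i=W(\mathbb F_q)[1/p](p^{1/i})$, write $\Psi=\psi(\operatorname{Tr}((x-\bar x)\,\cdot\,))$, and approximate $x$ and $\psi$.

**(D)** [De] Fix an upper-numbering ramification bound. For large $i$, the corresponding quotients of $W_F$ and $W_{F_i}$ are isomorphic, compatibly with $W_E$ and $W_{E_i}$. The induced transfer preserves $L$- and $\varepsilon$-factors. It therefore preserves signs, component groups and genericity.

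**(K)** [Ga1; ABPS, §6] If $\tau\in\operatorname{Irr}GL_k(E)$ has parameter $\rho$, then its Kazhdan transfer $\tau_i$ has parameter $\rho_i$ for large $i$.

Over $F_i$ we use the correspondence of Mok and Kaletha–Mínguez–Shin–White, as stated in [GI, §2] and [CZ, Theorem 2.5.1]. We normalize it by the Whittaker datum attached to $x\mapsto\Psi_i(-x/2)$. Write $\times,\rtimes$ for normalized induction, $\rho^*$ for the conjugate dual, and $\tau_s=\tau|\det|_E^s$. The correspondence is a bijection with the following properties.

**(L1)** The representation $\pi(\phi,\eta)$ lives on the space of sign $\eta(z_\phi)$. It is tempered, respectively square-integrable, exactly when $\phi$ is tempered, respectively discrete.

**(L2)** Let $\tau$ be a unitary discrete series representation with parameter $\rho$, and let $\phi_0$ be tempered. Then $\tau\rtimes\pi(\phi_0,\eta_0)=\bigoplus_\eta\pi(\rho\oplus\phi_0\oplus\rho^*,\eta)$, the sum being over the extensions $\eta$ of $\eta_0$.

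**(L3)** The Langlands quotient of a standard module $\tau_1\times\dots\times\tau_r\rtimes\pi(\phi_0,\eta)$ is $\pi(\phi_0\oplus\bigoplus_j(\rho_j\oplus\rho_j^*),\eta)$.

**(L4)** Define $\mu$ by $J_{P|\bar P}(s)J_{\bar P|P}(s)=\mu(\tau_s\otimes\pi)^{-1}$, where the $J$'s are the standard intertwining operators. For $\tau$ a discrete series representation of $GL_k$ with parameter $\rho$,
$$\mu(\tau_s\otimes\pi)=c\,\gamma(s,\rho\otimes\phi^\vee,\Psi)\,\gamma(-s,\rho^\vee\otimes\phi,\bar\Psi)\,\gamma(2s,\mathrm{As}^{(-1)^n}\rho,\psi)\,\gamma(-2s,\mathrm{As}^{(-1)^n}\rho^\vee,\bar\psi).$$
The constant $c>0$ depends only on $V$, $k$, the measures and the additive characters.

**(L5)** For a character $\chi$ of the norm-one group, $\pi\otimes(\chi\circ\det)$ has parameter $\phi\otimes\tilde\chi$, where $\tilde\chi(u)=\chi(u/\bar u)$.

We use four more results in characteristic 0.

**(G)** With this normalization, Theorem B holds for $k=0$ [AGRS, BP1, GI].

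**(F1)** The formal degree of a discrete series representation is $|\gamma(0,\mathrm{Ad}\circ\phi,\psi)|/|S_\phi|$, up to a constant independent of the representation [BP2].

**(F2)** For a discrete series representation of a group with compact centre,
$$d(\pi)=\sum_{\mathfrak f}(-1)^{\dim\mathfrak f}\,\dim\pi^{U_{\mathfrak f}}\big/\operatorname{vol}(G_{\mathfrak f}).$$
Here $\mathfrak f$ runs over the orbits of facets of the building, $G_{\mathfrak f}$ is the stabilizer, and $U_{\mathfrak f}$ is a suitable open normal subgroup of it [SS, §III.4; Me].

**(I)** For irreducible $\tau$ and $\pi$, the representation $\tau_s\rtimes\pi$ is irreducible for all but finitely many values of $q_E^{-s}$ [Sa, Da].

The characteristic 0 classification rests on the stabilized twisted trace formula. Its last outstanding ingredient, the twisted weighted fundamental lemma, is proved in the recent preprint [HD].

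Finally, we use two finiteness theorems valid in every characteristic. A Hecke algebra $\mathcal H(G,K)$ is finite over its centre, which is finitely generated [Be]; hence it is Noetherian and finitely presented. If $G$ has compact centre, only finitely many discrete series representations have nonzero $K$-fixed vectors [Wa].

## 3. The limit ring

Fix an approximation and a nonprincipal ultrafilter $\mathcal U$. "Almost all $i$" refers to $\mathcal U$. We remove the dependence on these choices in §8. The construction below is a variant of the families of fields in [LH].

Put $\mathbf F=\prod_{\mathcal U}F_i$, and let $R\subset\mathbf F$ consist of the classes of bounded sequences. Taking $\mathcal U$-limits gives a surjection $R\to F$, which we call *reduction*. The ring $R$ is a localization of the henselian valuation ring $\prod_{\mathcal U}\mathcal O_{F_i}$. So it is a henselian valuation ring with residue field $F$.

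Define $S\subset\mathbf E$ in the same way. Since $E/F$ is separable, $S/R$ is étale, even when $E/F$ is wildly ramified. Fix $\theta\in S$ with $\theta+\bar\theta=1$. Write $|\cdot|$ for the multiplicative valuation of $\mathbf E$ with ring $S$. It takes the same values on $\mathbf E$ as on $\mathbf F$.

Lift a Gram matrix of $V$ to a convergent sequence of hermitian matrices. This gives spaces $V_i$, and a self-dual $S$-lattice $\Lambda$ in $\mathbf V=\prod_{\mathcal U}V_i$. By Hensel's lemma, $\Lambda$ is unique up to an isometry reducing to the identity, and $\operatorname{sgn}V_i=\operatorname{sgn}V$ for almost all $i$.

Thus a product $G$ of groups $U(V)$ and $GL_k(E)$ has a smooth model over $R$, with $G(\mathbf F)=\prod_{\mathcal U}G_i$. We write $G$ for $G(F)$. A subset of $G(\mathbf F)$ is *internal* if it is an ultraproduct of subsets. We use three principles.

**Lifting.** Points lift along smooth morphisms over $R$. In particular $G(R)\to G$ is onto. We write $(g_i)$ for a lift of $g$.

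**Finite identities.** A compact open set $C\subset G$ is defined by finitely many congruences on matrix entries. The same congruences define sets $C_i\subset G_i$, and $\tilde C=\prod_{\mathcal U}C_i$ is the preimage of $C$ in $G(R)$. So this operation respects any given inclusion, product, inverse or subgroup index, for almost all $i$.

Let $\delta_C$ be the uniform probability measure on $C$. The rule $\delta_{gK}\mapsto\delta_{g_iK_i}$ extends linearly to an assignment $f\mapsto f_i$ on the Hecke algebra. For given $f,f'$ we have $(f*f')_i=f_i*f_i'$ for almost all $i$. Indeed, $\delta_{gK}*\delta_{g'K}$ is the average of the $\delta_{gkg'K}$ over $k\in K/(K\cap g'Kg'^{-1})$.

**Saturation.** An internal set covered by countably many internal sets is covered by finitely many of them. In particular, an internal set containing $\ker(G(R)\to G)$ contains $\tilde K$ for some compact open subgroup $K$.

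For a self-dual lattice $L$, let $|v|_L$ be the maximum of the valuations of the coordinates of $v$ in a basis of $L$. Equivalently, $|v|_L=\max_{w\in L}|\langle v,w\rangle|$.

**Lemma 1.**
(a) Any two self-dual lattices in a hermitian $\mathbf E$-space are isometric. If the space is anisotropic, they are equal.
(b) If $|\langle v,v\rangle|<|v|_L^2$, there is an isotropic $w\in L$ with $|\langle v,w\rangle|=|v|_L$.

*Proof.* Nonzero isotropic vectors in the reduction of $L$ lift to isotropic vectors, by Hensel's lemma. A primitive isotropic $x\in L$ belongs to a hyperbolic pair: choose $y\in L$ with $\langle x,y\rangle=1$, and replace it by $y-\theta\langle y,y\rangle x$.

So $L$ is a sum of hyperbolic planes and a lattice $L_{\rm an}$ with anisotropic reduction. On the span of $L_{\rm an}$ we have $|\langle v,v\rangle|=|v|_L^2$. Hence this span is anisotropic and determines $L_{\rm an}$. Witt's theorem now gives (a).

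For (b), a primitive multiple of $v$ has isotropic reduction. Lift a hyperbolic partner of this reduction. ∎

Choose hyperbolic pairs $(x_j,y_j)$ in $\Lambda$ with anisotropic complement. They define a maximal split torus $A$, whose element $a(t)$ acts by $x_j\mapsto t_jx_j$ and $y_j\mapsto t_j^{-1}y_j$. Let $P_0$ be the stabilizer of the flag defined by the $x_j$. Call $a(t)$ *dominant* if $|t_1|\ge\dots\ge|t_r|\ge1$. For $GL_k$, use diagonal matrices and omit the last inequality.

Let $A^+\subset G$ be the finitely generated monoid given by $t_j=\varpi^{-\lambda_j}$, with $\lambda$ integral and dominant. Replacing $\varpi$ by $\varpi_i$ gives an isomorphism $A^+\to A_i^+$, $a\mapsto a_i$. Every dominant element of $A(\mathbf F)$ lies in $(\prod_{\mathcal U}A_i^+)A(R)$.

**Lemma 2.**
(a) $G(\mathbf F)=P(\mathbf F)G(R)$ for every parabolic $P\supset A$.
(b) There is a compact open $\Omega\subset G$ such that $G=\Omega A^+\Omega$, and $G_i=\Omega_iA_i^+\Omega_i$ for almost all $i$.

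*Proof.* For $GL_k$, use elementary divisors over $S$. For unitary groups, (a) follows by splitting off hyperbolic pairs successively along an isotropic flag and applying Lemma 1(a).

For (b), let $L\ne\Lambda$ be self-dual. Choose $v\in L$ with $|v|_\Lambda=|t|$ maximal, where $t\in\mathbf F$. Then $|t|>1$ and $L\subset t\Lambda$, so $t^{-1}\Lambda\subset L$. Lemma 1(b) gives an isotropic $w\in\Lambda$ with $\langle v,w\rangle=t$. Replace $v$ by $v-\theta\langle v,v\rangle w/t$. Now $(v/t,w)$ is a hyperbolic pair in $\Lambda$, and $(v,w/t)$ is one in $L$.

Induction on the orthogonal complement shows that every element of $G(\mathbf F)$ lies in $G(R)aG(R)$ with $a$ dominant. Saturation gives the statement for $G_i$. The statement for $G$ is the usual Cartan decomposition. ∎

Call $K$ *good* if it has an Iwahori factorization for every parabolic containing $A$, and if
$$a^{-1}(K\cap P_0)a\subset K,\qquad a(K\cap\bar P_0)a^{-1}\subset K\qquad(a\in A^+).$$
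Good subgroups form a basis of neighbourhoods of $1$. Goodness consists of finitely many conditions, so it passes to $K_i$ for almost all $i$. For good $K$, the map $a\mapsto\delta_{KaK}$ is multiplicative on $A^+$.

## 4. Transfer of representations

The next isomorphism is due to Kazhdan [Ka] and Ganapathy [Ga2]. We prove the precise form that we need.

**Proposition 3.** Let $K\subset G$ be a compact open subgroup. For almost all $i$ there is a bijection $\beta_i:K\backslash G/K\to K_i\backslash G_i/K_i$ such that $\kappa_i:\delta_C\mapsto\delta_{\beta_iC}$ is an isomorphism of Hecke algebras. It preserves volumes when $K$ and $K_i$ have volume 1. For each $f$, we have $\kappa_i(f)=f_i$ for almost all $i$.

*Proof.* Take $\Omega$ bi-$K$-invariant. Choose finitely many elements $\omega$ with $\Omega=\bigcup K\omega=\bigcup\omega K$. Choose a good $K'\subset K$ with $\omega^{\pm1}K'\omega^{\mp1}\subset K$ for all of them.

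Since $\mathcal H(G,K')$ is finitely presented, sending a fixed finite set of generators $f$ to $f_i$ defines a homomorphism $\kappa_i$ for almost all $i$. Since $A^+$ is finitely generated, for almost all $i$ we have
$$\kappa_i(\delta_{K'aK'})=\delta_{K_i'a_iK_i'}\quad\text{for all }a\in A^+\text{ simultaneously.}\tag{2}$$
The identity $\delta_{K\omega a\omega'K}=\delta_{K\omega}*\delta_{K'aK'}*\delta_{\omega'K}$ holds in both $G$ and $G_i$. So $\kappa_i$ induces a surjection $\beta_i$ on $K$-double cosets.

If $\beta_i(K\omega a\omega'K)=K_i$, then $a$ lies in a finite set independent of $i$. On any finite set of double cosets, $\beta_i(C)=C_i$ for almost all $i$. Hence $\beta_i^{-1}(K_i)=\{K\}$ for almost all $i$.

The structure constants are nonnegative, and $\delta_K$ occurs in $\delta_C*\delta_D$ exactly when $D=C^{-1}$. It follows that $\beta_i$ commutes with inversion. If $\beta_iC=\beta_iD$, then $\delta_{K_i}$ occurs in $\kappa_i(\delta_C*\delta_{D^{-1}})$, and so $C=D$.

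Finally, the coefficient of $\delta_K$ in $\delta_C*\delta_{C^{-1}}$ is $\operatorname{vol}(C)^{-1}$. ∎

For irreducible $\pi$ with $\pi^K\neq0$, let $\pi_i$ be the irreducible representation whose Hecke module is the transport of $\pi^K$ by $\kappa_i$. Comparison on generators shows that the maps $\kappa_i$ at different levels are compatible, and agree with Kazhdan's for $GL_k$, for almost all $i$.

Corresponding matrix coefficients have equal values on corresponding double cosets. So for groups with compact centre, $\kappa_i$ and its inverse preserve supercuspidality, square-integrability and temperedness. These are the conditions of compact support, $L^2$, and $L^{2+\epsilon}$ for all $\epsilon>0$.

A *matching* between admissible representations $\Pi$ and $\Pi_i$ is a $G(R)$-equivariant linear map $j:\Pi\to\prod_{\mathcal U}\Pi_i$ with the following property. For every $K$, it sends a basis of $\Pi^K$ to a basis of $\Pi_i^{K_i}$ for almost all $i$. By finite generation of $\mathcal H(G,K)$, a matching gives isomorphisms of Hecke modules for almost all $i$.

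An irreducible $\pi$ is matched with its transfers. To see this, choose the module isomorphisms compatibly at all levels, using Schur's lemma. Equivariance follows from $\pi(g)v=\pi(\delta_{gK})v$ for $v\in\pi^K$.

**Lemma 4.** Let $G$ be a product of unitary groups, $P=MN\supset A$ a parabolic, and $\sigma\in\operatorname{Irr}M$.

(a) The representations $I_P(\sigma)$ and $I_{P_i}(\sigma_i)$ are matched. For almost all $i$, transfer identifies their irreducible quotients, with multiplicities.

(b) Let $\pi\in\operatorname{Irr}G$, and let $K$ be small enough. Then every irreducible representation in the Bernstein component of $\pi$ has nonzero $K$-fixed vectors, and
$$\operatorname{Hom}_G(\pi,\Pi)=\operatorname{Hom}_{\mathcal H(G,K)}(\pi^K,\Pi^K)$$
for all smooth $\Pi$. The same holds for $(\pi_i,K_i)$ for almost all $i$.

(c) Let $M=GL_k(E)\times U(V)$ and $\sigma_s=\tau_s\otimes\pi$. For corresponding Haar measures, $\mu(\sigma_s)=\mu(\sigma_{i,s})$ as functions of $s$, for almost all $i$. Moreover, (I) holds over $F$.

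*Proof.* (a) Choose representatives $g_\nu$ for $P\backslash G/K$. By Lemma 2(a), their lifts represent $P_i\backslash G_i/K_i$ for almost all $i$. Evaluation gives
$$I_P(\sigma)^K=\bigoplus_\nu\sigma^{L_\nu},\qquad L_\nu=\operatorname{pr}_M(P\cap g_\nu Kg_\nu^{-1}).\tag{3}$$
The analogous groups over $F_i$ are the $(L_\nu)_i$, because $N(R)\to N$ is onto.

Apply the matching of $\sigma$ to each summand. The resulting function $j(f)$ on $G(\mathbf F)$ satisfies $j(f)(g)=j(f(\operatorname{red}g))$ for $g\in G(R)$. By Lemma 2(a), this formula characterizes $j(f)$. So $j$ is independent of the choices and is equivariant.

Now take $K$ good with $\sigma^{K\cap M}\ne0$. By Frobenius reciprocity and Jacquet's lemma, applied to contragredients, every irreducible quotient of $I_P(\sigma)$ has $K$-fixed vectors. Thus $I_P(\sigma)$ is generated by its $K$-fixed vectors. Its irreducible quotients therefore correspond, with multiplicities, to the simple quotients of its Hecke module. The same argument applies over $F_i$.

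(b) Write $\pi$ as a quotient of $I_P(\sigma)$ with $\sigma$ supercuspidal. Then $\sigma_i$ is supercuspidal, using (K) for the linear factors, and $\pi_i$ is a quotient of $I_{P_i}(\sigma_i)$.

Every irreducible representation in the component is a quotient of some $I_Q(\sigma\chi)$, where $Q$ has Levi $M$ and $\chi$ is unramified. So a good $K$ with $\sigma^{K\cap M}\ne0$ gives the first assertion, over both $F$ and $F_i$.

The representation $\mathcal H(G)\delta_K\otimes_{\mathcal H(G,K)}\pi^K$ is generated by a simple Hecke module, so it lies in the component of $\pi$. The kernel of its map to $\pi$ has no $K$-fixed vectors, and hence is zero. This proves the formula for Hom.

(c) Use (3) to identify the spaces $I_P(\sigma_s)^K$ for all $s$. The action of the Hecke generators is computed from finitely many identities $g_\nu g=p\,g_{\nu'}k$. These lift to $G(R)$, and the unramified twisting character has the same value on $p$ and $p_i$. So, for almost all $i$, the module isomorphisms hold for all $s$ at once. The same is true for $\bar P$.

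Take $K$ good and small. By (I) over $F_i$, these modules are simple for generic $s$. By (b), this proves (I) over $F$. It also shows that $J_{\bar P|P}(s)$ and its counterpart over $F_i$ are proportional on $K$-fixed vectors.

To compare them, let $f$ be the $K$-fixed section supported on $PK$ with $f(1)=v\ne0$. Then
$$(J_{\bar P|P}(s)f)(1)=\operatorname{vol}(\bar N\cap K)\,v$$
over both fields. So the operators agree when the measures give $\bar N\cap K$ and $\bar N_i\cap K_i$ equal volume. The same argument applies to $J_{P|\bar P}$. ∎

Part (c) is the unitary analogue of the transfer of Plancherel measures in [GL] and [Ga1].

## 5. Transfer of multiplicities

In this section $W\subset V$ has codimension one, $G=U(V)\times U(W)$, and $H=U(W)$ is embedded diagonally.

Put $V_0=V$ and $V_1=W$. Let $e_0$ span $W^\perp$, and put $c=\langle e_0,e_0\rangle$. Whenever $V_j=Ee_j\oplus V_{j+1}$ is isotropic, we can choose $e_{j+1}\in V_{j+1}$ with $\langle e_{j+1},e_{j+1}\rangle=(-1)^{j+1}c$. Let $V_{j+2}$ be its orthogonal complement in $V_{j+1}$. Stop at the first $d$ for which $V_d$ is anisotropic. Lift these data to lattices $\Lambda_j\subset\mathbf V_j$.

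For $0\le j<d$, put $x_j=e_j-e_{j+1}$, and complete it to a hyperbolic pair $(x_j,y_j)$ in $Se_j+Se_{j+1}$. Use the even indices for $V$ and the odd indices for $W$ to define $A$ and $P_0$. Then $a(t_0,\dots,t_{d-1})$ is dominant when $|t_j|\ge1$ and $|t_j|\ge|t_{j+2}|$ for all applicable $j$.

**Lemma 5.** Multiplication $H\times P_0\to G$ is smooth at the identity.

*Proof.* Let $h$ be a point of $H\cap P_0$ over any $F$-algebra. It fixes $e_0$. Suppose it fixes $e_0,\dots,e_j$, with $j<d$. Then $hx_j=e_j-he_{j+1}$ lies both in $V_j$ and in the span of $x_j,x_{j-2},\dots$. So $hx_j=x_j$, and $h$ fixes $e_{j+1}$.

Thus $H\cap P_0=U(V_{d+1})$ as schemes. Moreover,
$$\dim H-\dim U(V_{d+1})=\sum_{j=1}^d(2(n-j)-1)=\sum_{j=0}^{d-1}(2(n-j)-3)=\dim G/P_0.$$
Hence $\operatorname{Lie}H+\operatorname{Lie}P_0=\operatorname{Lie}G$. ∎

Over a fixed $p$-adic field, decompositions of the next kind appear in work of Kato–Murase–Sugano, Sakellaridis–Venkatesh and Beuzart-Plessis. We need one that is uniform in the field.

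**Lemma 6.**
(a) Every element of $G(\mathbf F)$ lies in $H(\mathbf F)aG(R)$ for some dominant $a$.
(b) A dominant $a\in H(\mathbf F)G(R)$ lies in $G(R)$.
(c) For some compact open $\Omega$, we have $G=HA^+\Omega$, and $G_i=H_iA_i^+\Omega_i$ for almost all $i$.

*Proof.* (a) We show by induction on $d$ that every pair $(L_0,L_1)$ of self-dual lattices in $(\mathbf V_0,\mathbf V_1)$ is $U(\mathbf V_1)$-conjugate to $a(\Lambda_0,\Lambda_1)$ with $a$ dominant. For $d=0$ this is Lemma 1(a).

Let $d\ge1$. Choose $t_0\in\mathbf F$ with $|t_0|=|e_0|_{L_0}\ge1$. Call $x$ *admissible* if
$$\langle x,x\rangle=0,\qquad\langle x,e_0\rangle=c,\qquad t_0x\in L_0.$$
If $|t_0|>1$, an admissible vector exists by Lemma 1(b). If $|t_0|=1$, then $Se_0$ splits off $L_0$, so $L_0=h\Lambda_0$ for some $h\in U(\mathbf V_1)$. In that case $hx_0$ is admissible.

For admissible $x$, the vector $e_0-x$ lies in $\mathbf V_1$ and has length $-c$. By Witt's theorem we may move it to $e_1$, so that $x=x_0$. The vectors $t_0x_0$ and $t_0^{-1}e_0$ have unimodular Gram matrix. Therefore
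$$L_0=St_0x_0\oplus St_0^{-1}y_0\oplus L_2,$$
with $L_2$ self-dual in $\mathbf V_2$.

Apply the induction hypothesis to $(L_1,L_2)$, using $U(\mathbf V_2)$. We obtain a normal form $a(t)(\Lambda_0,\Lambda_1)$ that satisfies every dominance inequality except possibly $|t_0|\ge|t_2|$. So assume $d\ge3$.

In this normal form $\Lambda_1\subset t_1L_1$. Pairing with $t_1x_1\in L_1$ then gives
$$|e_1|_{L_1}=|x_2|_{L_1}=|t_1|.\tag{4}$$
In particular, $|t_1|=|e_0-x|_{L_1}$ in terms of the original data.

Let $\operatorname{pr}:\mathbf V_0\to\mathbf V_1$ be the orthogonal projection. The quantity $\nu=\max_{v\in L_0}|\operatorname{pr}v|_{L_1}$ depends only on the orbit of the pair. We have
$$\nu=|t_1|\max(|t_0|,|t_2|).\tag{5}$$
For the upper bound, note that $|v|_{\Lambda_0}\le\max(|t_0|,|t_2|)$ on $L_0$. By (4), the bound is attained at $t_0x_0$ or $t_2x_2$.

Suppose $|t_2|>|t_0|$. Then $x'=x_0+(t_2/t_0)x_2$ is admissible, and (4) gives $|e_0-x'|_{L_1}=\nu/|t_0|$. Repeat the construction with $x'$. The new normal form has the same $t_0$ and has $|t_1'|=\nu/|t_0|$. Now (5) forces $|t_2'|\le|t_0|$.

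(b) We may assume $d\ge1$. Write $a=hk$ with $h\in H(\mathbf F)$ and $k\in G(R)$. Then $|t_0|=|e_0|_{a\Lambda_0}=|e_0|_{h\Lambda_0}=1$. By dominance, the $U(V)$-component of $a$ is integral. Hence $h$ is integral, and so is $a$.

(c) For $G_i$, use (a) and saturation. For $g\in G$, lift $g$ to $G(R)$ and decompose the lift as $ha\omega$. By (b), all three factors are integral, so we may reduce. ∎

**Proposition 7.** For every $\pi\in\operatorname{Irr}G$ and almost all $i$,
$$\dim\operatorname{Hom}_H(\pi,\mathbb C)=\dim\operatorname{Hom}_{H_i}(\pi_i,\mathbb C).$$

The use of a finitely presented module in the proof follows [AAG].

*Proof.* Put $Y=H\backslash G$, and take $K$ as in Lemma 4(b). Let $\mathcal M_K$ be the right $\mathcal H(G,K)$-module of compactly supported $K$-invariant measures on $Y$. It has a basis of probability measures $\delta_y$, for $y\in Y/K$. Its dual is $C^\infty(Y)^K$. By Frobenius reciprocity and Lemma 4(b), it suffices to prove $\mathcal M_K\cong\mathcal M_{K_i}$ via $\kappa_i$.

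*Step 1: a surjection.* Enlarge $\Omega$ in Lemma 6(c) to a finite union of cosets $\omega K$. Choose a good $K''\subset K$ with $\omega^{-1}K''\omega\subset K$ for all these $\omega$. By Lemma 5, lifting and saturation, there is a good $K'\subset K''$ with
$$K'\subset H\,(P_0\cap K''),$$
both over $F$ and over almost all $F_i$. Thus $HK'aK'\omega K=Ha\omega K$ for $a\in A^+$. Consequently, over both fields,
$$\delta_{HK'}*\delta_{K'aK'}*\delta_{\omega K}=\delta_{Ha\omega K}.\tag{6}$$

Let $\mathcal N=\delta_{HK'}*\mathcal H(G,K')$. The annihilator of its generator is a finitely generated right ideal. Each relation in it follows from finitely many equalities $HgK'=Hg'K'$, and these equalities lift to $G(R)$.

So for almost all $i$ there is a module map $\mathcal N\to\mathcal M_{K_i'}$ sending $\delta_{HK'}$ to $\delta_{H_iK_i'}$. By (2) and (6), it sends $\delta_{Ha\omega K}$ to $\delta_{H_ia_i\omega_iK_i}$ for all $a$ and $\omega$. We obtain a surjection
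$$\alpha_i:Y/K\longrightarrow Y_i/K_i$$
whose linear extension is $\mathcal H(G,K)$-linear.

*Step 2: each fixed fibre is a singleton.* Fix $y\in Y/K$. Suppose that for almost all $i$ there is $y^{(i)}=Ha^{(i)}\omega^{(i)}K\neq y$ with $\alpha_i(y^{(i)})=\alpha_i(y)$. Lemma 6(b) shows that the exponents of $a^{(i)}$ are bounded along $\mathcal U$. So $y^{(i)}$ equals a fixed $y'$ for almost all $i$.

Lifts $g,g'\in G(R)$ of representatives of $y,y'$ then satisfy $g\in H(\mathbf F)g'\tilde K$. The factor from $H(\mathbf F)$ must be integral. Reduction gives $y=y'$, a contradiction.

*Step 3: all fibres are singletons.* By (6), $\mathcal M_K=\mathcal N*\delta_K$. The module $\mathcal N$ is finite over the centre of $\mathcal H(G,K')$, so $\mathcal M_K$ is finitely generated over $\mathcal H(G,K)$. The invariant measure on $Y$ identifies measures with functions. Hence the left module $C_c(Y/K)$ is generated by finitely many characteristic functions $1_y$.

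The image of the pullback $\alpha_i^*$ is a submodule of the space of all functions on $Y/K$. By Step 2, it contains these finitely many generators for almost all $i$. It therefore contains every $1_y$, and so $\alpha_i$ is injective. ∎

## 6. Formal degree bounds the level

We will use the following form of Hilbert's Theorem 90. If $z\bar z=1$ and $z$ is close to 1, then
$$z=u/\bar u,\qquad u=\theta+z\bar\theta=1+(z-1)\bar\theta.\tag{7}$$
Since $(\theta_i)$ is bounded, $u$ is close to 1 uniformly in $i$.

**Proposition 8.** Let $G=U(V)$, and normalize Haar measures so that $\operatorname{vol}(K_i)=1$ for some fixed $K$. Let $\Pi_i$ be discrete series representations of $G_i$ with bounded formal degrees. Then there are a compact open subgroup $K'\subset G$ and characters $\chi_i$ such that $\Pi_i\otimes(\chi_i\circ\det)$ has nonzero $K_i'$-fixed vectors for almost all $i$.

*Proof.* We may assume $n\ge2$. The hypothesis does not depend on $K$. Take $K$ to be a small congruence subgroup, so that $K_i$ is pro-$p$.

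*Step 1: $K_i$ fixes a chamber pointwise.* This is clear if $V$ is anisotropic. Otherwise, by (7), every element of $K_i$ is the product of an element of $SU(V_i)$ and an element $\operatorname{diag}(u,1,\dots,1,\bar u^{-1})$ with $u$ a unit. The first factor preserves types, because $SU$ is simply connected. The second fixes an apartment.

So $K_i$ preserves types. Being compact, it fixes a facet. The number of chambers containing that facet is $1$ modulo $p$, so $K_i$ fixes one of them.

*Step 2: $\Pi_i|_{K_i}$ has a constituent of bounded dimension.* In (F2), choose the facets among the faces of this chamber. Each stabilizer $G_{i,\mathfrak f}$ is then a compact group containing $K_i$. By Proposition 3, it corresponds to a compact subgroup of $G$ of the same volume. Compact subgroups of $G$ have bounded volume. So $[G_{i,\mathfrak f}:K_i]\le B$ for an integer $B$ independent of $i$.

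Let $\tau_i$ be an irreducible constituent of $\Pi_i|_{K_i}$ of least dimension. All irreducible smooth representations of $K_i$ have $p$-power dimension. Hence $\dim\tau_i$ divides the dimension of each $K_i$-stable space $\Pi_i^{U_{\mathfrak f}}$.

By (F2), $B!\,d(\Pi_i)$ is an integer multiple of $\dim\tau_i$. It is also positive. Therefore $\dim\tau_i\le B!\,d(\Pi_i)$, which is bounded.

*Step 3: $\tau_i$ is trivial on $K_i'\cap SU(V_i)$ for a fixed $K'$.* Jordan's theorem on finite linear groups gives an integer $b$, independent of $i$, such that $\ker\tau_i$ contains $[x^b,y^b]$ for all $x,y\in K_i$. Put $\mathbf N=\prod_{\mathcal U}\ker\tau_i$. It is an internal normal subgroup of $\tilde K$.

The group $K$ is Zariski dense in $G_{\bar F}=GL_n$, and the $b$-th power map is dominant. So some $u=[x^b,y^b]$ with $x,y\in K$ is not scalar. The common centralizer of its $K$-conjugates is a proper, conjugation-invariant, unital subalgebra of $M_n(\bar F)$. Such a subalgebra consists of scalars. Choose finitely many conjugates $u_1,\dots,u_r$ whose common centralizer is already scalar, and lift them to $\mathbf N$.

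Consider the $R$-morphism
$$G^r\to SU(\Lambda),\qquad(g_l)\mapsto\prod_l[g_l,u_l].$$
On the special fibre, its differential at the identity has image $\sum_l(1-\operatorname{Ad}u_l)\mathfrak{gl}_n$. Under the trace pairing, the annihilator of this image is the common centralizer of the $u_l$. So the image is $\mathfrak{sl}_n$, in every characteristic, and the morphism is smooth at the identity.

By lifting, every element of $SU(\Lambda)(R)$ that reduces to 1 is such a product with all $g_l\in\tilde K$. It therefore lies in $\mathbf N$. Saturation gives $K'\subset K$ with $\tilde K'\cap SU(\mathbf V)\subset\mathbf N$.

Thus $\tau_i|_{K_i'}$ factors through the determinant. Choose a character occurring in it, extend that character to the norm-one group, and let $\chi_i$ be its inverse. ∎

## 7. Construction of the correspondence

**Lemma 9.** For every $\pi\in\operatorname{Irr}U(V)$ there is a unique $(\phi,\eta)$ such that $\pi_i=\pi(\phi_i,\eta)$ for almost all $i$.

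*Proof.* Uniqueness follows from (D). By the Langlands classification, Lemma 4(a), (K) and (L3), we may assume that $\pi$ is tempered. Let $\phi^{(i)}$ be the parameter of the tempered representation $\pi_i$.

*The ramification is bounded.* For an $n$-dimensional parameter $\varphi$, the functional equation gives
$$\gamma(s,\varphi^\vee,\Psi)\,\gamma(-s,\varphi,\bar\Psi)=\frac{\gamma(-s,\varphi,\bar\Psi)}{\gamma(1-s,\varphi,\bar\Psi)}.$$
As $\operatorname{Re}s\to+\infty$, this tends to $q_E^{\operatorname{Sw}(\varphi)}$ times a constant depending only on $n$ and the conductor of $\Psi$. Here $\operatorname{Sw}$ is the Swan conductor.

The trivial representation $\mathbf 1_V$ transfers to the trivial representation, whose parameter has Swan conductor zero. Apply (L4) and Lemma 4(c) with $\tau$ the trivial character of $GL_1$. For almost all $i$,
$$q_E^{\operatorname{Sw}(\phi^{(i)})}=\lim_{\operatorname{Re}s\to+\infty}\frac{\mu(|\cdot|_E^s\otimes\pi)}{\mu(|\cdot|_E^s\otimes\mathbf 1_V)}.$$
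The right side does not depend on $i$. By (D), we may therefore regard the $\phi^{(i)}$ as tempered parameters over $F$ of bounded ramification.

*The parameter is constant.* Up to unramified twist, there are finitely many irreducible representations of $W_E$ with bounded dimension and ramification. Choose unitary representatives $\rho$. By (L4), (K), (D) and Lemma 4(c), the divisors of the finitely many functions
$$\gamma(s,\rho\otimes\phi^{(i)\vee},\Psi)\,\gamma(-s,\rho^\vee\otimes\phi^{(i)},\bar\Psi)\tag{8}$$
are independent of $i$, for almost all $i$.

These divisors determine a tempered parameter, by an argument of Gan–Savin and Gan–Ichino. Let $m_a$ be the multiplicity of $\rho\boxtimes\operatorname{Sym}^{a-1}$ in the parameter. For $a\ge1$, the order of the pole of (8) at $s=(a+1)/2$ is $m_a-m_{a+2}$. This determines every $m_a$. Imaginary translations of $s$ handle the unitary unramified twists of $\rho$.

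So $\phi^{(i)}$ is a fixed $\phi$ for almost all $i$. Since $\widehat{S_\phi}$ is finite, the character is also constant for almost all $i$. ∎

**Proposition 10.** The map $\pi\mapsto(\phi,\eta)$ is bijective and satisfies (L1)–(L4).

*Proof.* It is injective by Proposition 3. Property (L1) follows from §§3–4. Properties (L2) and (L3) follow from Lemma 4(a) and (K). Property (L4) follows from Lemma 4(c), (K) and (D). Its constant is independent of $i$ for almost all $i$, as one sees by evaluating it on a single pair $(\tau,\pi)$.

For surjectivity, (L2), (L3) and induction on $n$ reduce us to a discrete $\phi$. Put $\Pi_i=\pi(\phi_i,\eta)$, a representation of $U(V_i)$ with $\operatorname{sgn}V=\eta(z_\phi)$.

Let $\mathrm{St}$ be the Steinberg representation of $U(V)$. Its transfers $\mathrm{St}_i$ are square-integrable and have $K_i$-fixed vectors for a fixed $K$. Schur orthogonality gives $d(\mathrm{St}_i)\le\operatorname{vol}(K_i)^{-1}$. By Lemma 9, (F1) and (D), the ratio $d(\Pi_i)/d(\mathrm{St}_i)$ is constant for almost all $i$.

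Proposition 8 therefore applies, and some twists $\Pi_i\otimes(\chi_i\circ\det)$ have $K_i'$-fixed vectors. Under $\kappa_i$ they correspond to discrete series representations of $U(V)$ with $K'$-fixed vectors. There are finitely many of these. So for almost all $i$ the twists are the transfers of a single $\pi'$.

Let $\phi'$ be the parameter of $\pi'$. By (L5), $\phi_i\otimes\tilde\chi_i=\phi_i'$. Both $\phi_i$ and $\phi_i'$ have bounded ramification, so $\tilde\chi_i$ has bounded conductor. By (7), $\chi_i\circ\det$ is trivial on $K_i''$ for a fixed $K''\subset K'$.

Thus $\Pi_i$ itself has $K_i''$-fixed vectors. The same finiteness argument shows that, for almost all $i$, it is the transfer of a single $\pi$. This $\pi$ maps to $(\phi,\eta)$. ∎

## 8. Proofs of the theorems

We first prove Theorem B for the bijection of Proposition 10. We then show that this bijection is independent of all choices.

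### Corank one

By Proposition 7, the multiplicity of $\pi\otimes\sigma$ equals that of $\pi(\phi_i,\eta)\otimes\pi(\phi_i',\eta')$ for almost all $i$. By (D), the transferred parameters are generic and have the same root numbers. Now apply (G).

### Arbitrary odd corank

We use the reduction of [GGP, §15], and recall it to show that it is valid for $p=2$.

Let $V'=V\oplus Ef$ with $\langle f,f\rangle=-\langle e,e\rangle$, and put $Z=X\oplus E(e+f)$. The stabilizer of $Z$ in $U(V')$ has Levi factor $GL_{k+1}(E)\times U(W)$. Also $\operatorname{sgn}V'=\operatorname{sgn}W=\operatorname{sgn}V$.

Choose a unitary supercuspidal $\tau$ of $GL_{k+1}(E)$, with parameter $\rho$, such that:

* no unramified twist of $\tau$ or of its conjugate dual occurs in the cuspidal support of $\pi^\vee$;
* no unramified twist of $\rho$ occurs in $\phi'|_{W_E}$;
* $\rho\not\cong\rho^*$, and $\Sigma=\tau\rtimes\sigma$ is irreducible.

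The first two conditions exclude finitely many of the infinitely many inertial classes. By Lemma 4(c), the third holds after a generic unitary unramified twist.

By Witt's theorem, $U(V)$ has at most two orbits on the isotropic $(k+1)$-dimensional subspaces of $V'$. The subspaces contained in $V$, if there are any, form a closed orbit. Its contribution to $\Sigma|_{U(V)}$ is parabolically induced from a representation on which $GL_{k+1}(E)$ acts through a twist of $\tau$. So it has no component in the Bernstein block of $\pi^\vee$.

The remaining subspaces form the open orbit, with stabilizer
$$Q=\{g\in U(V):gX=X,\ ge\in e+X\}.$$
The group $Q$ maps onto the mirabolic subgroup of $GL(Z)$, and the preimage of the upper unitriangular group is $H$. The restriction of $\tau$ to the mirabolic subgroup is compactly induced from a generic character, by Gelfand–Kazhdan. So the open orbit contributes $\text{c-Ind}_H^{U(V)}(\sigma\otimes\xi^{-1})$. Frobenius reciprocity gives
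$$\operatorname{Hom}_{U(V)}(\Sigma\otimes\pi,\mathbb C)\cong\operatorname{Hom}_H(\pi\otimes\sigma,\xi).\tag{9}$$

Let $\tau_1\times\dots\times\tau_r\rtimes\sigma_0$ be the standard module of $\sigma$. Our choice of $\tau$ gives $\tau\times\tau_j\cong\tau_j\times\tau$. So $\Sigma$ is a quotient of $\tau_1\times\dots\times\tau_r\rtimes(\tau\rtimes\sigma_0)$. By (L2) and (L3),
$$\Sigma=\pi(\rho\oplus\phi'\oplus\rho^*,\eta').$$
This parameter is generic. In its adjoint $L$-function, the cross terms between $\phi'$ and $\rho\oplus\rho^*$ equal 1, and the other new terms are tempered.

Since $\Psi(\bar x)=\Psi(x)^{-1}$, the functional equation gives $\varepsilon(\frac12,M\oplus M^*,\Psi)=1$ for every $M$. So adding $\rho\oplus\rho^*$ does not change (1). The multiplicity formula now follows from (9) and the corank-one case.

The characters defined by (1) are sign-valued, by [GGP] and (D). The same identity for $M\oplus M^*$ shows that they take the common value $\varepsilon(\frac12,\phi\otimes\phi',\Psi)$ at $z_\phi$ and $z_{\phi'}$. By (L1), they label representations on spaces of equal sign, that is, on a relevant pair. This proves the last assertion of Theorem B.

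### Independence of choices

Whatever approximation and ultrafilter are used, the bijection satisfies (L4). By the argument following (8), this determines the parameter of every tempered representation.

Next consider the character $\eta$ of a tempered $\pi$. For $n\le1$ it is determined by (L1). For $n\ge2$, choose $W\subset V$ of codimension one and of the same sign.

The restriction to $U(W)$ of the unitary completion of $\pi$ is tempered. So it is a direct integral of irreducible tempered representations. The smooth vectors of $\pi$ form a space of countable dimension, so this disintegration is defined on all of them almost everywhere. Hence there is a tempered $\sigma$ with $\operatorname{Hom}_{U(W)}(\pi\otimes\sigma,\mathbb C)\ne0$.

Formula (1), proved above for every choice, now expresses $\eta$ in terms of the parameters of $\pi$ and $\sigma$. So $\eta$ is independent of the choices. Property (L3) extends the independence of $(\phi,\eta)$ to all irreducible representations.

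Finally, fix an approximation. The map $\kappa_i$ is determined by finitely many generators and congruences, so its definition does not involve $\mathcal U$. We have shown that it is an isomorphism, and that $\pi(\phi,\eta)_i=\pi(\phi_i,\eta)$, on a set of indices belonging to every nonprincipal ultrafilter. Such a set is cofinite. This proves the compatibility in Theorem A, which also implies uniqueness. Theorems A and B follow. ∎
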